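\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{Claim}

\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\rank}{rank}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\F{\mathbb{F}}
\def\eps{\varepsilon}

\begin{document}
\title[Simple groups with the L\'evy property]{Simple groups and linear groups with the L\'evy property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A topological group has the \emph{L\'evy property} if it is approximated by a chain of compact subgroups whose Haar measures concentrate. We determine which countable simple locally finite groups, and which countable locally finite linear groups, carry a topology with this property. We prove that every countably infinite simple locally finite group does, with exactly one exception: the infinite alternating group. We also prove that a countable linear group carries an extremely amenable topology if and only if no proper subgroup of finite index is closed in its verbal topology, and that in the locally finite case the topology can be chosen to have the L\'evy property. In particular, $\SL_n(\Z)$ is a dense subgroup of an extremely amenable Polish group. Finally, we show that isomorphism of countable metrizable L\'evy groups is a complete analytic equivalence relation.
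\end{abstract}
\maketitle

\section{Introduction}

By a topology on a group we always mean a Hausdorff group topology. A topological group is \emph{extremely amenable} if it fixes a point whenever it acts continuously on a nonempty compact space. Gromov and Milman \cite{GM} discovered that this property follows from concentration of measure. A topological group $G$ has the \emph{L\'evy property} if there are compact subgroups $K_1\leq K_2\leq\cdots$, with normalized Haar measures $\mu_n$, such that
\begin{itemize}
\item[(i)] $\bigcup_n K_n$ is dense in $G$, and
\item[(ii)] $\mu_n(VA_n)\to 1$ whenever $V$ is an open neighborhood of the identity and $A_n\subseteq K_n$ are Borel sets with $\liminf\mu_n(A_n)>0$.
\end{itemize}
We then speak of a \emph{L\'evy topology} and a \emph{witnessing sequence}. Every L\'evy group is extremely amenable.

In many examples the witnessing sequence consists of finite groups. Dai, Gao and Ya\~nez \cite{DGY} call this the \emph{strong L\'evy property}. The union of such a sequence is a countable locally finite group with a L\'evy topology. Groups of this kind have been obtained in the following work:
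\begin{enumerate}
\item[(a)] Giordano and Pestov \cite{GP}, from groups of measure-preserving transformations;
\item[(b)] Pestov \cite{Pestov1}, from the isometry group of the Urysohn space;
\item[(c)] Carderi and Thom \cite{CT}, from special linear groups with the normalized rank metric;
\item[(d)] Dai, Gao and Ya\~nez \cite{DGY}, who treat all countable omnigenous locally finite groups, among them Hall's universal group.
\end{enumerate}
The last of these papers brings out the algebraic problem behind the examples: which countable locally finite groups admit a L\'evy topology? The corresponding problem for extreme amenability has been studied mainly for abelian groups. Glasner \cite{Glasner} gave $\Z$ an extremely amenable topology, and Melleray and Tsankov \cite{MT} showed that a generic invariant metric on a countable abelian group of unbounded exponent gives one. Dikranjan and Shakhmatov \cite{DS} characterized the abelian groups with a minimally almost periodic topology.

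Our main goal is to solve the problem for simple groups. We show in Theorem~\ref{thm:simple} that \emph{a countably infinite simple locally finite group admits a L\'evy topology if and only if it is not the group $A_\omega$ of even finitely supported permutations of $\N$}. The positive part includes groups that are very far from the examples above, such as the simple groups of Lie type over $\overline{\F}_p$ and the finitary classical groups over finite fields (see Hall \cite{Hall}). The group $\SL_\infty(\F_2)=\bigcup_n\SL_n(\F_2)$ is a typical case. It resembles $A_\omega$ closely, and its usual topologies are non-Archimedean, yet it has a L\'evy topology. The proof uses the classification of finite simple groups.

We also solve both problems for linear groups. Theorem~\ref{thm:linear} says that \emph{a countable linear group admits an extremely amenable topology unless it has a proper subgroup of finite index that is closed in the verbal topology, and for locally finite linear groups the same condition characterizes the existence of a L\'evy topology}. This does not use the classification. For arbitrary countable locally finite groups we do not have a structural answer. What we obtain for them is a criterion in terms of finite subgroups (Theorem~\ref{thm:criterion}), on which both results about L\'evy topologies rest.

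A second goal is to find the complexity of the isomorphism relation for countable metrizable L\'evy groups. It was shown in \cite[Section 9]{DGY} that graph isomorphism is Borel reducible to this relation. We show in Theorem~\ref{thm:complexity} that every analytic equivalence relation is.

Section~\ref{sec:review} states the results that we quote, and Section~\ref{sec:alt} deals with the exceptional group. In Section~\ref{sec:null} we prove the criterion, and in Section~\ref{sec:linear} we treat linear groups. Section~\ref{sec:finite} contains the constructions in finite simple groups, which are assembled in Section~\ref{sec:simple}. Isomorphism types are the subject of Section~\ref{sec:complexity}.

\section{A Review of Known Results}\label{sec:review}

Countable simple locally finite groups need not be unions of finite simple groups, but they are approximated by finite simple sections.

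\begin{theorem}[Kegel; see {\cite[Chapter 4]{KW}}]\label{thm:kegel}
A countably infinite simple locally finite group is the union of finite subgroups $K_1\leq K_2\leq\cdots$ with maximal normal subgroups $N_n\lhd K_n$ such that $K_{n}\cap N_{n+1}=1$.
\end{theorem}

We need two sources of spectral gap.

\begin{theorem}[Alon--Roichman \cite{AR}]\label{thm:AR}
There is a constant $C_0$ with the following property. Let $K$ be a sufficiently large finite group, let $N=\lceil C_0\log|K|\rceil$, and let $s_1,\dots,s_N\in K$ be independent and uniformly distributed. With probability at least $1/2$, the operator $\frac1{2N}\sum_i(s_i+s_i^{-1})$ has norm at most $1/2$ in every unitary representation of $K$ without nonzero invariant vectors.
\end{theorem}

\begin{theorem}[Gluck \cite{Gluck}]\label{thm:gluck}
There is a constant $\beta<1$ such that $|\chi(g)|\leq\beta\chi(1)$ for every finite simple group of Lie type, every nontrivial irreducible character $\chi$ and every $g\neq1$.
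\end{theorem}

The remaining two results come from combinatorics and descriptive set theory.

\begin{theorem}[Erd\H{o}s--Hajnal \cite{EH}]\label{thm:EH}
For all $r\geq2$ and $n,k\geq1$ there is a finite $r$-uniform hypergraph whose incidence graph has no cycle of length at most $k$, and in which every $n$-coloring of the vertices has a monochromatic hyperedge.
\end{theorem}

\begin{theorem}[Ferenczi--Louveau--Rosendal \cite{FLR}]\label{thm:FLR}
Permutative equivalence of normalized unconditional basic sequences is a complete analytic equivalence relation, that is, it is analytic and every analytic equivalence relation is Borel reducible to it.
\end{theorem}

\section{The Non-L\'evy-ness of the Alternating Group}\label{sec:alt}

The argument of this section is known; see Banakh, Guran and Protasov \cite{BGP} for groups that contain all transpositions. We include the version for $3$-cycles.

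\begin{proposition}\label{prop:alt}
In every topology on $A_\omega$ the point stabilizers are open. Consequently, no topology on $A_\omega$ is extremely amenable.
\end{proposition}

\begin{proof}
Let $\tau$ be a $3$-cycle with support $B$. For each $x\in B$, choose four $3$-cycles whose supports meet $B$, and each other, exactly in $x$. None of these twelve cycles commutes with $\tau$. Hence the set $V$ of all $g$ such that none of them commutes with $g\tau g^{-1}$ is a neighborhood of the identity. If $g\in V$ and $x\in B$, then the three-element set $gB$ meets all four supports chosen for $x$, and so $x\in gB$. Thus the setwise stabilizer of $B$ is open. Taking two such sets that meet in one point, we see that point stabilizers are open.

It follows that $A_\omega$ acts continuously on the compact space of linear orders on $\N$. No linear order is invariant under a $3$-cycle.
\end{proof}

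\begin{remark}
The same proof applies to the group $S_\omega$ of all finitely supported permutations. This does not conflict with the Gromov--Milman metric on $S_\omega$ recalled in \cite[Example 2.2]{DGY}. That metric is not invariant and makes the identity an isolated point, so concentration with respect to it does not give condition (ii) above.
\end{remark}

\section{Null Sets and Group Topologies}\label{sec:null}

A \emph{word of length $\ell$} over a group $G$ is an expression
\[ w=c_0x_{i_1}^{\pm1}c_1\cdots x_{i_\ell}^{\pm1}c_\ell, \]
where the $x_i$ are variables and the \emph{constants} $c_t$ lie in $G$. We call $w$ \emph{admissible} if $w(1):=c_0\cdots c_\ell\neq1$.

\begin{definition}
Let $W$ be a finite set of admissible words. A set $S\subseteq G$ is \emph{$W$-null} if $1\in S=S^{-1}$ and $w(s_1,\dots,s_k)\neq1$ for all $w\in W$ and $s_1,\dots,s_k\in S$.
\end{definition}

In any topology, all sufficiently small symmetric neighborhoods of $1$ are $W$-null. The next lemma is a converse. Its proof is Markov's method \cite{Markov}; compare the theory of $T$-sequences in \cite{PZ}. For a countably infinite group $G$ we fix an enumeration $g_0=1,g_1,g_2,\dots$ without repetitions.

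\begin{lemma}\label{lem:markov}
Let $G$ be countably infinite, and let $\mathcal S_1,\mathcal S_2,\dots$ be families of finite subsets of $G$. Suppose that each $\mathcal S_n$ contains a $W$-null set for every finite set $W$ of admissible words. Then there are sets $S_n\in\mathcal S_n$ and a metrizable topology on $G$ in which every neighborhood of $1$ contains all but finitely many $S_n$.
\end{lemma}

\begin{proof}
Given finite symmetric sets $S_1,\dots,S_n$ containing $1$, put $U^n_n=S_n$ and
\[ U^n_m=S_m\cup\bigcup_{i\leq m}g_iU^n_{m+1}U^n_{m+1}g_i^{-1}\qquad(1\leq m<n). \]
We choose the $S_n$ recursively so that $g_m\notin U^n_m$ for $1\leq m\leq n$.

Suppose $S_1,\dots,S_{n-1}$ have been chosen. The choice $S_n=\{1\}$ would meet the requirement, because it gives $U_m^n=U_m^{n-1}$ for $m<n$. In general, $U^n_m$ is the set of values on $S_n$ of finitely many words $u$ that do not depend on $S_n$. By the previous observation, all the words $g_m^{-1}u$ are admissible. Let $S_n\in\mathcal S_n$ be null for them.

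The sets $U^n_m$ increase with $n$. Their unions $U_m$ are symmetric, contain $1$, and satisfy $g_iU_{m+1}U_{m+1}g_i^{-1}\subseteq U_m$ for $i\leq m$. Moreover $g_m\notin U_m$. So they form a countable neighborhood base at $1$ for a Hausdorff group topology, and $S_n\subseteq U_m$ for $n\geq m$.
\end{proof}

A subset $S$ of a finite group $K$ is \emph{$\eps$-expanding} if $|SA|\geq(1-\eps)|K|$ for all $A\subseteq K$ with $|A|\geq\eps|K|$.

\begin{theorem}\label{thm:criterion}
For a countably infinite locally finite group $G$, the following are equivalent.
\begin{enumerate}
\item $G$ has a L\'evy topology with a witnessing sequence whose union is $G$.
\item For every finite set $W$ of admissible words, finite $F\subseteq G$ and $\eps>0$, some finite subgroup containing $F$ has a $W$-null $\eps$-expanding subset.
\end{enumerate}
The topology in \textup{(1)} can then be taken metrizable.
\end{theorem}

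\begin{proof}
Assume (1). The members $K_n$ of the witnessing sequence are countable compact groups, hence finite. Let $V$ be a $W$-null open neighborhood of $1$. By the L\'evy property, $V\cap K_n$ is $\eps$-expanding in $K_n$ for all large $n$.

Assume (2). Let $\mathcal S_n$ consist of the $1/n$-expanding subsets of finite subgroups containing $g_0,\dots,g_n$, and apply Lemma~\ref{lem:markov}. The subgroups that correspond to the sets $S_n$ have an increasing subsequence, and it is a witnessing sequence with union $G$.
\end{proof}

We shall verify expansion through Lipschitz functions. Finite groups carry the normalized counting measure. For $H\leq K$ and $f\colon K\to\R$, let $P_Hf(x)$ be the average of $f$ over $Hx$. For $1\in S=S^{-1}\subseteq K$, call $f$ \emph{$S$-Lipschitz} if $|f(sx)-f(x)|\leq1$ for all $s\in S$ and $x\in K$, and put
\[ \sigma(K,S)=\sup\{\|f-P_Kf\|_2: f\text{ is $S$-Lipschitz}\}. \]
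The square of this number is the spread constant of \cite{ABS}.

\begin{lemma}\label{lem:spread}
If $j\geq\sigma(K,S)/\eps$ is a positive integer, then the product set $S^j$ is $\eps$-expanding.
\end{lemma}

\begin{proof}
Let $A$ have measure at least $\eps$, and let $b$ be the measure of $K\setminus S^jA$. Let $f(x)$ be the least $i\leq j$ with $x\in S^iA$, and $f(x)=j$ if there is none. Then $f$ is $S$-Lipschitz and its variance is at least $\eps bj^2$. Hence $b\leq\eps$.
\end{proof}

\section{The L\'evy Property of Linear Groups}\label{sec:linear}

\subsection{The verbal topology}
The \emph{verbal topology} on $G^k$ has as a closed subbase the solution sets $\{w=1\}$ of words over $G$ (see Bryant \cite{Bryant}). It need not be a group topology. However, translations and conjugations are homeomorphisms for it, and verbally closed sets are closed in every topology on $G$. We call $G$ \emph{irreducible} if it is not the union of two proper verbally closed sets.

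If $G$ is irreducible, then so is the space $G^k$. Indeed, suppose $G^k=A\cup B$ with $A,B$ closed. Each fiber $\{\bar x\}\times G$ lies in $A$ or in $B$, and each alternative defines a closed subset of $G^{k-1}$, so induction applies.

Now let $G\leq\GL_d(\F)$ for a field $\F$. Solution sets are relatively Zariski closed. Hence the verbal topology is Noetherian, and every closed set is obtained from finitely many solution sets by unions and intersections. A subgroup $H\leq G$, with the induced topology, has finitely many irreducible components. They are disjoint because $H$ is homogeneous. So they are the cosets of a relatively closed subgroup $H^0$ of finite index, which is normalized by the normalizer of $H$. In particular, a linear group is irreducible if and only if it has no proper verbally closed subgroup of finite index. This holds whenever its Zariski closure is connected.

\subsection{Extremely amenable topologies}

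\begin{theorem}\label{thm:EA}
Every countably infinite irreducible group $G$ admits a metrizable extremely amenable topology.
\end{theorem}

\begin{proof}
Let $\mathcal S_n$ consist of the finite sets $S$ with the following property: for every $n$-coloring of $G$ there are $x\in G$ and a color class $A$ with $g_0x,\dots,g_nx\in SA$.

Let $W$ be a finite set of admissible words in $k$ variables. Take an $(n+1)$-uniform hypergraph as in Theorem~\ref{thm:EH}, and list each hyperedge $e$ as $v(e,0),\dots,v(e,n)$. Introduce a variable $x_e$ for each hyperedge and $y_v$ for each vertex. To the edge $(e,i)$ of the incidence graph attach the word
\[ s_{e,i}=g_ix_ey_{v(e,i)}^{-1}. \]
In a word $w\in W$, replace each variable by $1$ or by some $s_{e,i}^{\pm1}$. At most $k$ edges are used, so they form a forest. The equations $s_{e,i}=1$ for these edges therefore have a common solution, at which the new word takes the value $w(1)\neq1$. By irreducibility, there are values of all $x_e,y_v$ at which none of these finitely many new words equals $1$.

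For these values, $S=\{1\}\cup\{s_{e,i}^{\pm1}\}$ is $W$-null. Given an $n$-coloring of $G$, color each vertex $v$ like $y_v$. If $e$ is monochromatic, then $x=x_e$ has the required property. Thus $S\in\mathcal S_n$.

Give $G$ the topology of Lemma~\ref{lem:markov}, and let it act continuously on a compact space $X\ni z_0$. Let $f\colon X\to\R^m$ be continuous, let $F\subseteq G$ be finite, and let $\eps>0$. Color $G$ with finitely many colors so that $y\mapsto f(yz_0)$ oscillates by at most $\eps$ on each class. For large $n$ we have $\|f(sz)-f(z)\|\leq\eps$ for all $s\in S_n$ and $z\in X$. Hence some $z=xz_0$ satisfies $\|f(gz)-f(z)\|\leq3\eps$ for all $g\in F$. By compactness, $X$ has a fixed point.
\end{proof}

\subsection{L\'evy topologies}
For the L\'evy property, the null set has to expand a finite group that contains it. A random set of logarithmic size expands, but an equation may have so many solutions that such a set is not null. We overcome this by choosing random sets along a subnormal series.

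\begin{theorem}\label{thm:linearLevy}
Every countably infinite, irreducible, locally finite group $G\leq\GL_d(\F)$ satisfies the conditions of Theorem~\ref{thm:criterion}.
\end{theorem}

\begin{proof}
Write $G$ as an increasing union of finite subgroups $K_n$. Fix a nonprincipal ultrafilter on $\N$, to which ``almost all $n$'' refers. The ultraproduct $K^*$ of the $K_n$ contains $G$ and lies in $\GL_d(\F^*)$, where $\F^*$ is the ultrapower of $\F$. We give $K^*$ and its powers their verbal topologies. A closed set $Y$ is defined by finitely many equations, so it is an ultraproduct of finite sets $Y_n$. If $Y$ is a subgroup, so are almost all $Y_n$.

\begin{claim}
$K^*$ is irreducible.
\end{claim}

\begin{proof}
It suffices to show that $G$ is dense in $K^*$ and inherits its own verbal topology. For each $D$ there is a finite subset of $G$ such that every polynomial over $\F$ of degree at most $D$ that vanishes on it vanishes on $G$. Hence a polynomial over $\F^*$ that vanishes on $G$ vanishes on $K^*$. So $G$ is Zariski dense, and therefore verbally dense.

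Let $X=\{x\in G:w(x,\bar a)=1\}$, where $\bar a=(\bar a_n)$ lists the constants of a word over $K^*$. By Noetherianity there is a finite $X_0\subseteq X$ such that the equations $w(x,\bar b)=1$ in $\bar b$ for $x\in X_0$ imply those for all $x\in X$. Thus $X\subseteq\{x:w(x,\bar a_n)=1\}$ for almost all $n$, while each element of $G\setminus X$ lies outside almost all of these sets. So $X$ is verbally closed in $G$.
\end{proof}

Let $H$ be a closed irreducible subgroup of $K^*$ and $L$ a proper closed subgroup of $H$. Then $L$ has infinite index, so $[H_n:L_n]\to\infty$ along the ultrafilter. Put $N_n=\lceil C_0\log[H_n:L_n]\rceil$. Call a sequence $t_n\geq0$ \emph{$(H,L)$-negligible} if, for every $a$, we have $t_n\leq N_n^{-a}$ for almost all $n$. Sums and square roots of negligible sequences are negligible.

\begin{claim}\label{cl:choice}
Every closed irreducible subgroup $H\neq1$ has a proper closed irreducible normal subgroup $L$ such that $1/[H_n:L'_n]$ is $(H,L)$-negligible for every proper closed subgroup $L'$ of $H$.
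\end{claim}

\begin{proof}
The normal core of $L'$ is an intersection of finitely many conjugates. So replacing $L'$ by the identity component of its core raises the index at most to a fixed power. If the claim fails, we can therefore start from $L_1=1$ and find proper closed irreducible normal subgroups $L_i$ and constants $a_i$ with
\[ [H_n:L_{i+1,n}]\leq(\log[H_n:L_{i,n}])^{a_i} \]
for almost all $n$. For $i<t$, the group $L_i\cap\dots\cap L_t$ then has infinite index in $L_{i+1}\cap\dots\cap L_t$. These groups are relatively Zariski closed, so the dimensions of their Zariski closures increase strictly with $i$. This is impossible for $t>d^2+1$.
\end{proof}

The counting in the next claim is in the spirit of the Larsen--Pink inequality \cite{LP}.

\begin{claim}\label{cl:density}
With $H$ and $L$ as in Claim~\ref{cl:choice}, the density of $Y_n$ in $H_n^k$ is $(H,L)$-negligible for every proper closed subset $Y$ of $H^k$.
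\end{claim}

\begin{proof}
Let $Y$ be a minimal counterexample. Its stabilizer $\Sigma=\bigcap_{y\in Y}Yy^{-1}$ under left translation is a proper closed subgroup of $H^k$. It meets some factor $H$ in a proper closed subgroup, so its density is negligible. Writing $\mu$ for density, we have
\[ \mu(Y_n)^2=\mathbb E_{g\in H_n^k}\,\mu(Y_n\cap gY_n)\leq\mu(\Sigma_n)+\max_{g\in H_n^k\setminus\Sigma_n}\mu(Y_n\cap gY_n). \]
A sequence of maximizers defines $g\in H^k\setminus\Sigma$, and $Y\cap gY$ is a closed proper subset of $Y$. So the last term is negligible by minimality, a contradiction.
\end{proof}

Applying Claim~\ref{cl:choice} repeatedly, we get a series $K^*=H_0\rhd H_1\rhd\dots\rhd H_t=1$. It terminates by Noetherianity. Let $N_{i,n}=\lceil C_0\log[H_{i,n}:H_{i+1,n}]\rceil$ for $i<t$.

Let $W$, $F$ and $\eps$ be given. Put $j=\lceil2t/\eps\rceil$, and obtain $W'$ from $W$ by replacing each variable with a product of $j$ new variables. For almost all $n$, we choose sets $S_i\subseteq H_{i,n}$, each consisting of $1$ and of $N_{i,n}$ elements with their inverses, such that
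\begin{itemize}
\item the images of the chosen elements in $H_{i,n}/H_{i+1,n}$ satisfy the conclusion of Theorem~\ref{thm:AR}, and
\item $S=\bigcup_iS_i$ is $W'$-null.
\end{itemize}

We treat the indices $i$ in order of increasing $N_{i,n}$, keeping the union $T$ of $\{1\}$ and the sets already chosen $W'$-null. At stage $i$, pick the $N_{i,n}$ elements independently and uniformly in $H_{i,n}$. The first requirement holds with probability at least $1/2$. Since $|T|\leq2tN_{i,n}+1$, the number of ways to substitute elements of $T$, new elements and their inverses into words of $W'$ is bounded by a fixed power of $N_{i,n}$. Each substitution gives a word of bounded length in the new elements, with constants in $K_n$. This word is admissible because $T$ is $W'$-null.

Among admissible words of that length over $K_n$, choose for each $n$ one that is most likely to equal $1$ on $H_{i,n}$. These choices define an admissible word over $K^*$, so by Claim~\ref{cl:density} the maximal probability is $(H_i,H_{i+1})$-negligible. Hence, for almost all $n$, the set $T\cup S_i$ fails to be $W'$-null with probability less than $1/2$. This completes the choice.

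Let $f\colon K_n\to\R$ be $S$-Lipschitz, and write $P_i=P_{H_{i,n}}$. By normality, $P_{i+1}$ commutes with translation by $H_{i,n}$. So each $s\in S_i$ moves $P_{i+1}f$ by at most $1$ in $L^2$. The spectral gap of the quotient gives $\|P_{i+1}f-P_if\|_2\leq2$. Thus $\sigma(K_n,S)\leq2t$. By Lemma~\ref{lem:spread}, the $W$-null set $S^j$ is $\eps$-expanding in $K_n$, and $F\subseteq K_n$ for almost all $n$.
\end{proof}

\begin{theorem}\label{thm:linear}
For a countably infinite linear group $G$, the following are equivalent.
\begin{enumerate}
\item $G$ has no proper verbally closed subgroup of finite index.
\item $G$ admits a topology without proper open subgroups of finite index.
\item $G$ admits a metrizable extremely amenable topology.
\end{enumerate}
If $G$ is locally finite, they are also equivalent to
\begin{enumerate}
\item[(4)] $G$ admits a metrizable L\'evy topology.
\end{enumerate}
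\end{theorem}

\begin{proof}
Theorems~\ref{thm:EA} and~\ref{thm:linearLevy} derive (3) and (4) from (1), and (4) implies (3) by \cite{GM}. Considering actions on finite coset spaces, we see that (3) implies (2). A verbally closed subgroup of finite index is open in every topology, so (2) implies (1).
\end{proof}

The two-sided completion of a countable metrizable group is Polish. Extreme amenability and the L\'evy property pass from a dense subgroup to the whole group. Hence we obtain the following.

\begin{corollary}
A countable linear group with connected Zariski closure, such as $\SL_n(\Z)$ or $\GL_n(\mathbb Q)$, is a dense subgroup of an extremely amenable Polish group.
\end{corollary}

\section{Concentration on Finite Simple Groups}\label{sec:finite}

\subsection{Alternating groups}
The following is a form of Maurey's martingale estimate \cite{Maurey}.

\begin{lemma}\label{lem:altspread}
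Let $\Omega\subseteq\{1,\dots,d\}$ have $r$ elements, and let $S$ consist of the elements of $\Alt(d)$ that move at most three points of $\Omega$. Then $\sigma(\Alt(d),S)\leq\sqrt{r+1}$.
\end{lemma}

\begin{proof}
Let $H_i$ be the pointwise stabilizer of the first $i$ points $\omega_1,\dots,\omega_i$ of $\Omega$. Let $f$ be $S$-Lipschitz and put $f_i=P_{H_i}f$. Since $H_r\subseteq S$, we have $|f-f_r|\leq1$.

If $h\in H_{i-1}\setminus H_i$, choose a $3$-cycle $\tau$ inside the support of $h$ with $\tau^{-1}\omega_i=h^{-1}\omega_i$. Then $H_ih=H_i\tau$. As $k\tau x=(k\tau k^{-1})kx$ and $k\tau k^{-1}\in S$, averaging over $k\in H_i$ gives $|f_i(hx)-f_i(x)|\leq1$. Therefore $|f_i-f_{i-1}|\leq1$. The functions $f-f_r$ and $f_i-f_{i-1}$, $1\leq i\leq r$, are orthogonal and sum to $f-f_0$.
\end{proof}

\subsection{Classical groups}
Let $V$ be a vector space of large dimension $d$ over a finite field $\F$. In the \emph{linear case} it carries no further structure. In the \emph{form case} it carries a nondegenerate alternating or Hermitian form, or a quadratic form with nondegenerate polarization. Let $\tilde Q$ be the derived subgroup of the isometry group of $V$, and let $Q$ be its quotient by the scalars. Every finite simple group of Lie type of large rank is such a $Q$. For $g\in Q$ with lift $\tilde g$, put
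\[ |g|=\min_{\lambda\in\F^\times}\rank(\tilde g-\lambda). \]
This function is subadditive, invariant under inversion and conjugation, and zero only at $1$.

We use the following standard subgroups of $\tilde Q$ (see \cite{Taylor}). In the form case, for a singular vector $b\neq0$, let $R_b$ be the group of isometries $g$ with $gb=b$ and $(g-1)b^\perp\subseteq\F b$. This is the unipotent radical of the stabilizer of $\F b$, and it is transitive on the singular lines that are not orthogonal to $b$. In the linear case, for a vector $b\neq0$ and a functional $\varphi\neq0$, let
\[ R_b=\{1+b\otimes\psi:\psi(b)=0\},\qquad R^\varphi=\{1+v\otimes\varphi:\varphi(v)=0\}. \]
Then $R^\varphi$ is transitive on $\varphi^{-1}(1)$. In both cases $R_b$ depends only on $\F b$, and $gR_bg^{-1}=R_{gb}$. The image of $\bigcup_bR_b$ in $Q$ thus contains a nontrivial conjugacy class, and its elements satisfy $|g|\leq2$.

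Let $\gamma=1/(1-\beta)$, with $\beta$ as in Theorem~\ref{thm:gluck}. For $f\colon Q\to\R$, put $\Delta_f(g)=\|f(g\,\cdot)-f\|_2$. The function $\Delta_f$ is subadditive and invariant under inversion. Averaging over a nontrivial conjugacy class $\mathcal C$ acts on each nontrivial irreducible representation as a scalar of modulus at most $\beta$. Hence
\begin{equation}\label{eq:gluck}
\|f-P_Qf\|_2\leq\gamma\max_{g\in\mathcal C}\Delta_f(g).
\end{equation}

\begin{lemma}\label{lem:largerank}
Let $W$ be a finite set of words over $Q$ of length at most $\ell$, with $|w(1)|>2\ell\lceil\gamma/\eps\rceil$ for all $w\in W$. Then $Q$ has a $W$-null $\eps$-expanding subset.
\end{lemma}

\begin{proof}
Let $S=\{g:|g|\leq2\}$ and $j=\lceil\gamma/\eps\rceil$. By \eqref{eq:gluck} and Lemma~\ref{lem:spread}, $S^j$ is $\eps$-expanding. For a tuple $\bar s$ from $S^j$ we have $|w(\bar s)w(1)^{-1}|\leq2j\ell<|w(1)|$, so $w(\bar s)\neq1$.
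\end{proof}

When the constants have bounded rank, no set of this kind will do. The next lemma is the main construction of the paper. We place a cube of dimension $M$ inside a common eigenspace of the constants, and allow unipotent elements at one corner of it. A word needs $M$ letters to carry a vector to the opposite corner. A Lipschitz function, on the other hand, changes by only $\sqrt M$ in mean square under that translation.

\begin{lemma}\label{lem:smallrank}
For all $\eps>0$ and $\ell,C\geq1$ there is $d_0$ with the following property. Let $d\geq d_0$, and let $W$ be a finite set of admissible words over $Q$ of length at most $\ell$ whose constants $c$ satisfy $\sum_c|c|\leq C$. Then $Q$ has a $W$-null $\eps$-expanding subset.
\end{lemma}

\begin{proof}
Choose $M$ so large that $j=\lceil27\gamma\sqrt M/\eps\rceil$ satisfies $j\ell\leq M$. Let $X=(\Z/2\Z)^M$, and let $\mathbf 0,\mathbf 1\in X$ be the constant vectors.

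Step 1: The cube. Let $E$ be a $4$-dimensional space, and let $Z=\bigoplus_{x\in X}E_x$ be a sum of copies of $E$. In the form case, give $E$ a nondegenerate alternating, Hermitian or symmetric form $B$, according to the type of $V$, which makes it an orthogonal sum of two isometric planes. Equip $Z$ with the form
\[ (u,v)=\sum_{x\in X}B(u_x,v_{x+\mathbf 1}). \]
In the quadratic case, this is the polarization of $\sum B(u_x,u_{x+\mathbf 1})$, where the sum is over unordered pairs $\{x,x+\mathbf 1\}$. The space $Z$ is nondegenerate, and the $E_x$ with $x_1=0$ span a totally singular subspace of half its dimension. So $Z$ is an orthogonal sum of hyperbolic planes.

The group $X$ acts on $Z$ by isometries, translating the indices. The splitting of $E$ into two planes writes each translation as $a\oplus a$ with $a^2=1$. This is the commutator of $a\oplus1$ with the exchange of the two summands.

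Step 2: Placing the cube. For each constant $c$, fix a lift $\tilde c$ and a scalar $\lambda_c$ with $\rank(\tilde c-\lambda_c)=|c|$. The space $D=\bigcap_c\ker(\tilde c-\lambda_c)$ has codimension at most $C$. If $d$ is large in terms of $M$ and $C$, there is a decomposition
\[ V=Y\oplus Z,\qquad Z\subseteq D,\qquad Y\cap D\neq0, \]
with $Y$ invariant under all $\tilde c$. Indeed, in the form case $D$ contains a nondegenerate subspace of dimension at least $d-2C$. Its Witt index is at least $d/2-C-1$, so it contains a copy of $Z$, and we take $Y=Z^\perp$. In the linear case, let $I$ be the sum of the images of the maps $\tilde c-\lambda_c$, so that $\dim I\leq C$. Take $Z\subseteq D$ with $Z\cap I=0$, and a complement $Y\supseteq I$.

Let $X$ act trivially on $Y$. By Step 1, this embeds $X$ in $\tilde Q$. In the linear case, fix a functional $\varphi\neq0$ that vanishes on $Y$ and on every $E_x$ with $x\neq\mathbf 1$. Let $\tilde S\subseteq\tilde Q$ consist of
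\begin{itemize}
\item the $M$ standard generators of $X$,
\item the groups $R_b$ for $0\neq b\in E_{\mathbf 0}$, and
\item in the linear case, the group $R^\varphi$.
\end{itemize}
Let $S$ be the image of $\tilde S$ in $Q$. Then $1\in S=S^{-1}$.

Step 3: $S^j$ is $W$-null. Let $Z_i$ be the sum of the $E_x$ over all $x$ of Hamming weight at most $i$. We have
\begin{equation}\label{eq:slow}
s(y+Z_i)\subseteq y+Z_{i+1}\qquad(s\in\tilde S,\ y\in Y,\ 0\leq i<M).
\end{equation}
This is clear for the generators of $X$, and for $R_b$ in the linear case. For the other elements it holds because $Y+Z_i$ lies in $b^\perp$ or in $\ker\varphi$, respectively. Also $\tilde c(y+Z_i)=\tilde cy+Z_i$ for every constant $c$.

Let $\tilde w$ be the word obtained from $w\in W$ by lifting its constants, and let $\bar s$ be a tuple from $\tilde S^j$. The product $\tilde w(\bar s)$ involves at most $j\ell\leq M$ letters from $\tilde S$. By \eqref{eq:slow},
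\[ \tilde w(\bar s)y\in\tilde w(1)y+Z\qquad(y\in Y). \]
If $\tilde w(\bar s)$ were scalar, then $\tilde w(1)$ would be scalar on $Y$. It is also scalar on $D$. Since $Y\cap D\neq0$ and $Y+D=V$, it would be scalar on $V$, contrary to admissibility.

Step 4: $S^j$ is $\eps$-expanding. Let $f$ be $S$-Lipschitz, and regard $f$ and $\Delta=\Delta_f$ as functions on $\tilde Q$. On each coset $Xg$, the function $f$ is $1$-Lipschitz for the Hamming metric, so its variance there is at most $M/4$. Hence $\|f-P_Xf\|_2\leq\sqrt M/2$, and $\Delta\leq\sqrt M$ on $X$. Conjugating by $\mathbf 1\in X$, we find that
\[ \Delta\leq a:=3\sqrt M\quad\text{on $R_{b'}$, for all }0\neq b'\in E_{\mathbf 1}. \]
We show that $\Delta\leq9a$ on every group $R_v$.

In the form case, fix nonorthogonal vectors $b\in E_{\mathbf 0}$ and $b'\in E_{\mathbf 1}$. If a singular vector $v$ is not orthogonal to $b$, then $R_v$ is a conjugate of $R_{b'}$ by an element of $R_b$, so $\Delta\leq3a$ on $R_v$. If $v\perp b$, take a vector $u$ outside $b^\perp\cup v^\perp$. Adding a suitable multiple of $b$ makes $u$ singular and keeps it outside this union. Then $\Delta\leq3a$ on $R_u$, and $R_v$ is a conjugate of $R_b$ by an element of $R_u$.

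In the linear case, fix $b'\in E_{\mathbf 1}$ with $\varphi(b')=1$. If $\varphi(v)\neq0$, then $R_v$ is a conjugate of $R_{b'}$ by an element of $R^\varphi$, so $\Delta\leq3a$ on $R_v$. If $\varphi(v)=0$, then $R_v$ is a conjugate of $R_{v+b'}$ by an element of $R_{b'}$.

The bound $9a$ follows in both cases. By \eqref{eq:gluck} we get $\sigma(Q,S)\leq27\gamma\sqrt M$, and Lemma~\ref{lem:spread} finishes the proof.
\end{proof}

\section{The L\'evy Property of Simple Locally Finite Groups}\label{sec:simple}

We can now prove the main theorem.

\begin{theorem}\label{thm:simple}
For a countably infinite simple locally finite group $G$, the following are equivalent.
\begin{enumerate}
\item $G$ admits a metrizable L\'evy topology.
\item $G$ admits an extremely amenable topology.
\item $G$ is not isomorphic to $A_\omega$.
\end{enumerate}
\end{theorem}

\begin{proof}
We know that (1) implies (2), and (2) implies (3) by Proposition~\ref{prop:alt}. Assume (3). We verify condition (2) of Theorem~\ref{thm:criterion}.

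Take $K_n$ and $N_n$ as in Theorem~\ref{thm:kegel}, and let $\pi_n\colon K_n\to Q_n=K_n/N_n$ be the quotient maps. On any given finite subgroup of $G$, the map $\pi_n$ is defined and injective for all large $n$. So the simple groups $Q_n$ are eventually nonabelian, and their orders tend to infinity. By the classification of finite simple groups, we may pass to a subsequence along which the $Q_n$ are all of Lie type of bounded rank, or all alternating, or all classical of dimension tending to infinity.

Case 1: The $Q_n$ have bounded rank. Then they have faithful linear representations of a fixed dimension. Taking an ultraproduct shows that $G$ is linear. An infinite simple group has no proper subgroup of finite index, so Theorem~\ref{thm:linearLevy} applies.

In the other two cases, let $|g|_n$ be the number of points moved by $\pi_n(g)$, or the quantity $|\pi_n(g)|$ of Section~\ref{sec:finite}, respectively. If $h\neq1$, then each $g\in G$ is a product of some number $C(g,h)$ of conjugates of $h^{\pm1}$. Hence
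\begin{equation}\label{eq:compare}
|g|_n\leq C(g,h)\,|h|_n\quad\text{for all large }n.
\end{equation}
After passing to a further subsequence, either $|g|_n\to\infty$ for every $g\neq1$, or $|g|_n$ is bounded for every $g$.

Fix $\eps>0$ and a finite set $W$ of admissible words of length at most $\ell$. For large $n$, applying $\pi_n$ to the constants gives a set $W_n$ of admissible words over $Q_n$. If $T\subseteq Q_n$ is $W_n$-null and $\eps$-expanding, then $\pi_n^{-1}(T)$ is $W$-null. It is also $\eps$-expanding in $K_n$, because $\pi_n^{-1}(T)A=\pi_n^{-1}(T\pi_n(A))$. So it suffices to find such a set $T$ for all large $n$.

Case 2: The $Q_n$ are classical. If the numbers $|g|_n$ tend to infinity, apply Lemma~\ref{lem:largerank}. If they are bounded, apply Lemma~\ref{lem:smallrank}.

Case 3: The $Q_n$ are alternating. Suppose first that the numbers $|g|_n$ are bounded. Then $G$ acts faithfully, by finitely supported permutations, on the ultraproduct of the underlying sets. Restrict this action to a nontrivial orbit. By simplicity, $G$ acts faithfully on every system of at least two blocks of this orbit. So a fixed $g\neq1$ moves a block of each such system, and the size of the blocks is bounded by the size of the support of $g$. A system with largest blocks gives a faithful primitive action of $G$ on an infinite set by finitely supported permutations. By the Jordan--Wielandt theorem \cite[Section 3.3]{DM}, such a group contains the alternating group. Since $G$ is simple, $G\cong A_\omega$, contrary to (3).

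Hence the numbers $|g|_n$ tend to infinity. Let $\Omega$ be the union of the supports of the constants of $W_n$, and let $r=|\Omega|$. Then $r\to\infty$. By \eqref{eq:compare}, there is $\delta>0$, independent of $n$, such that $w(1)$ moves at least $\delta r$ points of $\Omega$ for every $w\in W_n$. Let $S$ be as in Lemma~\ref{lem:altspread}, and put $j=\lceil\sqrt{r+1}/\eps\rceil$. Then $T=S^j$ is $\eps$-expanding, and each of its elements moves at most $3j$ points of $\Omega$. The constants preserve $\Omega$. So for a tuple $\bar s$ from $T$, the permutations $w(\bar s)$ and $w(1)$ agree on all but at most $3j\ell$ points of $\Omega$. For large $n$ we have $3j\ell<\delta r$, and therefore $T$ is $W_n$-null.
\end{proof}

Passing to completions, we get the following.

\begin{corollary}
Apart from $A_\omega$, every countably infinite simple locally finite group is a dense subgroup of a Polish group with the strong L\'evy property.
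\end{corollary}

\section{The Isomorphism Types of Countable L\'evy Groups}\label{sec:complexity}

As in \cite[Section 9]{DGY}, we code a countable metrizable group by a group law and a metric on $\N$. Isomorphism of topological groups is an analytic equivalence relation on the codes. The reduction in \cite{DGY} varies the underlying group. We keep the group fixed and vary the topology.

Let $A=\bigcup_n\Sym(2^n)$, with the diagonal embeddings; this is one of the groups in \cite[Section 4]{DGY}. It equals $\bigcup_n\Alt(2^n)$, so it is simple. Let $\rho(g)$ be the proportion of points moved by $g\in A$. For $k\geq0$, fix an involution $t_k\in A$ with $\rho(t_k)=2^{-k}$.

\begin{lemma}\label{lem:aut}
For every automorphism $\alpha$ of $A$ we have $\rho(\alpha(t_k))\geq2^{-k}/4$.
\end{lemma}

\begin{proof}
Every finite permutation is a product of two permutations of order at most $2$. After one doubling, each of these is a product of two involutions without fixed points. So every element of $A$ is a product of four conjugates of $t_0$, and hence of $4\cdot2^k$ conjugates of $t_k$. Apply this to $\alpha^{-1}(t_0)$ to get $1=\rho(t_0)\leq4\cdot2^k\rho(\alpha(t_k))$.
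\end{proof}

\begin{theorem}\label{thm:complexity}
Every analytic equivalence relation is Borel reducible to the isomorphism relation for countable metrizable groups with the L\'evy property.
\end{theorem}

\begin{proof}
Let $e=(e_i)$ be a normalized unconditional basic sequence. For a finitely supported real sequence $a$, put $\|a\|_e=\sup_{|\theta_i|\leq1}\|\sum_i\theta_ia_ie_i\|$. This norm is equivalent to $\|\sum_ia_ie_i\|$ and is monotone in each $|a_i|$. Let $G_e$ be the direct sum of countably many copies of $A$, with the bi-invariant metric
\[ d_e(g,h)=\big\|\big(\rho(g_ih_i^{-1})\big)_i\big\|_e. \]
The map $e\mapsto G_e$ is Borel.

To verify the L\'evy property, let $K_m=\Alt(2^m)^m$, placed in the first $m$ summands. Let $S$ consist of $1$ and the $3$-cycles in the individual factors. By Lemma~\ref{lem:altspread} and the tensorization of variance, $\sigma(K_m,S)\leq\sqrt{m(2^m+1)}$. Thus $S^j$ is $1/m$-expanding for $j=\lceil m\sqrt{m(2^m+1)}\rceil$. It lies within distance $3j2^{-m}$ of the identity, and this tends to $0$. So $(K_m)$ is a witnessing sequence.

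If $e$ and $e'$ are permutatively equivalent, then a permutation of the summands is an isomorphism from $G_e$ to $G_{e'}$. Conversely, let $\Phi\colon G_e\to G_{e'}$ be an isomorphism of topological groups. The summands are the minimal normal subgroups. So $\Phi(g)_{\pi(i)}=\alpha_i(g_i)$ for a permutation $\pi$ and automorphisms $\alpha_i$ of $A$. Choose $0<\delta<1$ such that $d_e(g,1)\leq\delta$ implies $d_{e'}(\Phi(g),1)\leq1$.

Let $\|a\|_e\leq\delta$, so that all $|a_i|<1$. Put $g_i=1$ if $a_i=0$, and otherwise put $g_i=t_k$, where $|a_i|/2<2^{-k}\leq|a_i|$. Then $d_e(g,1)\leq\delta$, and $\rho(\alpha_i(g_i))\geq|a_i|/8$ by Lemma~\ref{lem:aut}. Hence $\|a\circ\pi^{-1}\|_{e'}\leq8$. By homogeneity, $\|a\circ\pi^{-1}\|_{e'}\leq(8/\delta)\|a\|_e$ for all $a$. The same argument for $\Phi^{-1}$ gives the reverse estimate, so $e$ and $e'$ are permutatively equivalent. The theorem now follows from Theorem~\ref{thm:FLR}.
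\end{proof}

\end{document}
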